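# AVERAGE AND BLACKWELL OPTIMALITY FOR CONTINUOUS-TIME MARKOV DECISION PROCESSES IN POLISH SPACES WITHOUT UNIFORM ERGODICITY

Claude

*Autonomous unpublished manuscript*

We study continuous-time Markov decision processes with Polish state and action spaces, unbounded transition rates and unbounded rewards. Existing theories of Blackwell optimality require *all* stationary policies to be stable, normally with *common* constants, and on uncountable spaces they also require transition densities. We remove these requirements. Besides the usual growth, compactness and continuity conditions, we assume that each stationary policy, taken *by itself*, mixes on the level sets of a weight function. We also assume that either each such policy is stable, or *one* is stable and the reward penalizes instability. We first prove a dichotomy that turns these qualitative hypotheses into uniform estimates. From it we obtain the average optimality equation, the convergence of the optimal discounted value minus its pole, and a deterministic stationary policy that is Blackwell optimal among all history-dependent policies. An example with two actions shows that our hypotheses do not imply uniform ergodicity. Finally, we prove the existence of a Blackwell optimal policy for every subcritical multiclass queueing network with linear holding costs and outside arrivals to each class.

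*AMS subject classifications.* 90C40, 93E20, 60J76.

*Key words and phrases.* Average reward, Blackwell optimality, general state space, vanishing discount, stabilizability, queueing network.

**1. Introduction.** Two questions are basic in the long-run control of Markov decision processes (MDPs). The first is whether a stationary policy maximizes the average reward. The average criterion ignores every finite stretch of time, so the second is whether some such policy remains best when rewards are discounted at a small rate. A policy with the latter property is called *Blackwell optimal*. It is in particular bias optimal and $n$-discount optimal for every $n$.

For *finite* models both questions were answered by Blackwell [5] and Veinott [23]. For a *denumerable* state space, Blackwell optimal policies were obtained in discrete time in [7] and in continuous time in [19, 20], under ergodicity or recurrence conditions imposed on the whole family of stationary policies. For a *Borel* state space, the closest results are the discrete-time theorems of Hordijk and Yushkevich [15, 16]. They require transition densities and geometric ergodicity that is uniform over policies. In continuous time, Guo and Rieder [11] proved the existence of average optimal policies from a drift condition for all actions and a bound on the relative discounted values. They verified this bound through uniform exponential ergodicity, and they named bias and Blackwell optimality as open directions. Bias optimality was then treated in [25], again under uniform ergodicity. Average optimality alone is known under weaker hypotheses that permit unstable policies [3, 21, 24]. To our knowledge, there is no comparable theory of Blackwell optimality.

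These restrictions matter. Uniformity over all measurable feedbacks is hard to check on an uncountable space. Stability of all policies is false in the simplest queueing and linear systems.

In this paper we show that neither is needed. Our irreducibility hypothesis concerns one stationary policy at a time, with no common constant, minorizing measure or density. Our stability hypothesis holds if each stationary policy is stable with its own constants. It also holds if just one is stable and the cost grows like the weight function. Under these hypotheses we solve the average optimality equation (AOE), identify the vanishing discount limit, and prove that a Blackwell optimal stationary policy exists. In particular, *exponential ergodicity of each deterministic stationary policy is enough*. This cannot be proved by first establishing uniform ergodicity, because Example 5.1 shows that uniform ergodicity can fail. We then treat multiclass queueing networks with linear costs, which require an additional argument.

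The main new tool is Lemma 3.4: for every Borel set, either all policies leave it quickly or some policy enters it quickly, with a constant independent of the set. Passing from individual policies to uniform estimates has precedents for denumerable chains [8, 9] and nondegenerate diffusions [2]. A drift condition corrected by the running cost appears in [1]. The nested optimality equations come from [7, 23], and the use of two limiting inequalities comes from [11]. Theorem 4.2 is an analogue, with no continuity in the state, of the selection theorem of [6].

Section 2 states the control problem and the assumptions. Section 3 contains the preliminary lemmas and Section 4 the main results. Examples are given in Section 5 and some final comments in Section 6.

**2. The optimal control problem.**

NOTATION. For a Borel function $w\ge1$, let $B_w$ be the space of Borel functions $u$ with $\|u\|_w:=\sup|u|/w<\infty$, and let $S_R:=\{x:w(x)\le R\}$. The letter $C$ denotes a finite positive constant whose value may change from line to line.

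We consider the model $\{S,(A(x)\subset A),q(\cdot|x,a),r(x,a)\}$. The spaces $S$ and $A$ are Polish. The sets $A(x)$ are nonempty, and $K:=\{(x,a):a\in A(x)\}$ is Borel. The reward rate $r$ is Borel on $K$. The transition rates form a signed kernel with $q(S|x,a)=0$ and $q(D|x,a)\ge0$ for $x\notin D$. We put

$$q(x):=\sup_{a\in A(x)}\bigl(-q(\{x\}|x,a)\bigr),\qquad Lu(x,a):=\int_Su(y)\,q(dy|x,a).$$

ASSUMPTION A. There are a Borel function $w\ge1$ and constants $\kappa\ge0$, $M>0$ such that $Lw\le\kappa w$, $q(x)\le Mw(x)$ and $|r|\le Mw$ on $K$.

ASSUMPTION B. (1) Each $A(x)$ is compact.

(2) The functions $r(x,\cdot)$ and $Lu(x,\cdot)$ are continuous, for every bounded Borel $u$ and for $u=w$.

(3) There are a Borel function $w'\ge1$ and constants $M',\kappa'$ such that $q(x)w(x)\le M'w'(x)$ and $Lw'\le\kappa'w'$.

These are the corresponding assumptions of [11], except that the negative drift required there is replaced by a growth bound. They are in force throughout Sections 2–4.

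Let $\Pi$ be the class of all randomized history-dependent policies, that is, predictable kernels $\pi(da|\omega,t)$ concentrated on $A(X_{t-})$; see [18]. Let $F\subset\Pi$ be the class of deterministic stationary policies. For $f\in F$ we write $L_fu(x):=Lu(x,f(x))$, and $P^f_t$ is the transition function. For a function $\psi$ on $K$ or on $S$, put

$$\psi_t:=\int\psi(X_t,a)\,\pi(da|\omega,t),\qquad U^\pi_\alpha\psi(x):=E^\pi_x\int_0^\infty e^{-\alpha t}\psi_t\,dt.$$

By Assumption B(3), every policy is nonexplosive and $E^\pi_xw'_t\le e^{\kappa't}w'(x)$ [18]. Hence $E^\pi_x\int_0^T(qw)_t\,dt<\infty$, and the compensated jumps of $u(X_t)$ form a martingale for each $u\in B_w$. This gives the *Dynkin formula*

$$E^\pi_x\bigl[e^{-\alpha\sigma}u(X_\sigma)\bigr]=u(x)+E^\pi_x\int_0^\sigma e^{-\alpha t}(Lu-\alpha u)_t\,dt\tag{2.1}$$

for $\alpha\ge0$ and bounded stopping times $\sigma$. In particular, $E^\pi_xw_t\le e^{\kappa t}w(x)$.

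If $U^\pi_\alpha w(x)<\infty$, then $e^{-\alpha T}E^\pi_xw_T\to0$ along a sequence $T\to\infty$. In that case

$$u(x)=U^\pi_\alpha(\alpha u-Lu)(x),\tag{2.2}$$

provided that $\alpha u-Lu$ is bounded on one side by a function $\psi$ with $U^\pi_\alpha|\psi|(x)<\infty$.

The discounted and average criteria are

$$J_\alpha(x,\pi):=\limsup_{T\to\infty}E^\pi_x\int_0^Te^{-\alpha t}r_t\,dt,\qquad \bar J(x,\pi):=\liminf_{T\to\infty}\frac1TE^\pi_x\int_0^Tr_t\,dt.$$

We put $V_\alpha(x):=\sup_\pi J_\alpha(x,\pi)$.

DEFINITION 2.1. A policy $\pi^*$ is *average optimal* if $\bar J(x,\pi^*)\ge\bar J(x,\pi)$ for all $x$ and $\pi$. It is *Blackwell optimal* if, for all $x\in S$ and $\pi\in\Pi$, there is $\alpha_0(x,\pi)>0$ such that $J_\alpha(x,\pi^*)\ge J_\alpha(x,\pi)$ for $0<\alpha<\alpha_0(x,\pi)$.

This is the notion of Blackwell optimality used for infinite models in [7, 16, 19].

DEFINITION 2.2. A policy $f\in F$ is *$w$-stable* if $P^f_tw\le C_f(e^{-t/C_f}w+1)$ for some $C_f$ and all $t\ge0$. It is *$w$-exponentially ergodic* if it has an invariant probability $\mu^f$ with $\mu^f(w)<\infty$ and, for some $C_f$,

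$$|P^f_tu-\mu^f(u)|\le C_fe^{-t/C_f}\|u\|_w\,w\qquad\forall u\in B_w,\ t\ge0.$$

Our two remaining assumptions are the following.

ASSUMPTION C. For each $f\in F$ and $R\ge1$ there is $T>0$ such that

$$\sup\bigl\{|P^f_T(x,D)-P^f_T(y,D)|:x,y\in S_R,\ D\text{ Borel}\bigr\}<1.$$

ASSUMPTION D. One of the following holds.

(1) Every $f\in F$ is $w$-stable.

(2) Some $f\in F$ is $w$-stable, and $\theta r+Lw\le b-cw$ on $K$ for some constants $\theta,c>0$ and $b\ge0$.

REMARK 2.1. (a) Nothing in Assumptions C and D(1) is uniform in $f$. Both hold if each $f\in F$ is $w$-exponentially ergodic.

(b) Assumption D(2) holds if one policy is $w$-stable and $r\le b'-c'w$ with $c'>0$; take $\theta=(\kappa+1)/c'$. The other policies may be transient.

(c) If the sets $S_R$ are finite, Assumption C says only that, under each $f$, any two states lead to a common state.

**3. Preliminaries.** As in [11], we use the probability kernel

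$$P(\cdot|x,a):=\delta_x+\frac{q(\cdot|x,a)}{Mw(x)},\qquad\text{so that}\qquad Lu(x,a)=Mw(x)\Bigl(\int u\,dP(\cdot|x,a)-u(x)\Bigr).$$

We write $\max_a$ for the maximum over $A(x)$.

LEMMA 3.1. *Let $\rho$ be Borel on $K$ and continuous in $a$, and let $\{u_n\}$ be bounded in $B_w$.*

(a) *For $u\in B_w$, the function $Lu$ is continuous in $a$. Moreover, $\max_a\{\rho+Lu\}$ is Borel and is attained by some $f\in F$.*

(b) *If $u_n\to u$ pointwise, then $Lu_n(x,\cdot)\to Lu(x,\cdot)$ uniformly on $A(x)$.*

(c) *Let $\underline u:=\liminf u_n$ and $\bar u:=\limsup u_n$. If $\max_a\{\rho+Lu_n\}\to\varphi$ pointwise, then*

$$\max_a\{\rho+L\underline u\}\le\varphi\le\max_a\{\rho+L\bar u\}.$$

PROOF. By truncation, $\int v\,dP$ is lower semicontinuous in $a$ for every Borel $v\ge0$. Taking $v=\|u\|_ww\pm u$ gives the continuity in (a). The rest of (a) is the measurable selection theorem [11, Lemma 3.5].

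By Dini's theorem, $\int s_k\,dP(\cdot|x,a)$ converges uniformly in $a$ whenever $\{s_k\}$ is monotone and bounded in $B_w$. For (b), take $s_k=\sup_{n\ge k}|u_n-u|$. For the second inequality in (c), fix $x$, pass to a subsequence with $u_n(x)\to\bar u(x)$, and take $s_k=\sup_{n\ge k}u_n$. The first inequality is symmetric. □

For a Borel set $N$, let $\sigma_N:=\inf\{t\ge0:X_t\in N\}$ and $\tau_N:=\sigma_{S\setminus N}$.

LEMMA 3.2. *Let $\alpha>0$ and $z\in\mathbb R$, and let $p$ be a bounded Borel function on $S$. Then*

$$u(x):=\sup_\pi E^\pi_x\Bigl[\int_0^{\sigma_N}e^{-\alpha t}p_t\,dt+ze^{-\alpha\sigma_N}\Bigr]$$

*is the unique bounded Borel function with $u=z$ on $N$ and $\alpha u=p+\max_aLu$ off $N$. One policy in $F$ attains the supremum for all $x$.*

PROOF. Consider the monotone operator that sends $u$ to $z$ on $N$ and to $(p+Mw\max_a\int u\,dP)/(\alpha+Mw)$ off $N$. Its iterates from a large constant decrease and stay bounded. By Lemma 3.1(b), their limit solves the equation. By (2.1), any bounded solution dominates the payoff of every policy and equals the payoff of a maximizing selector. □

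LEMMA 3.3. (a) *If $f$ is $w$-stable, there is $C$ such that $E^f_x\int_0^{\sigma_{S_R}}w_t\,dt\le Cw(x)$ for all $x$ and all large $R$. Under Assumption C, such an $f$ is $w$-exponentially ergodic.*

(b) *Under Assumption D(1), there are a Borel function $W$ with $w\le W\le Cw$ and constants $b,c>0$ such that $LW\le b-cW$ on $K$.*

PROOF. (a) For large $T$ we have $P^f_Tw\le w/4+C_f$, which is at most $w/2$ outside $S_{4C_f}$. So, for $R\ge4C_f$,

$$E^f_x[w_{nT};\ \sigma_{S_R}>nT]\le2^{-n}w(x).$$

Since $P^f_tw\le2C_fw$ for all $t$, summing over $n$ proves the first claim.

For the second claim we use Harris' theorem in the following form [12, 13]. Suppose that a Markov kernel $Q$ satisfies $Qw\le w/2+C_f$ and

$$\sup\{|Q(x,D)-Q(y,D)|:x,y\in S_{8C_f},\ D\text{ Borel}\}<1.$$

Then $Q^n$ converges geometrically, in the operator norm of $B_w$, to an invariant probability. The supremum in Assumption C is nonincreasing in $T$, so this applies to $Q=P^f_T$ for large $T$. The bound $P^f_tw\le2C_fw$ extends the convergence to all times.

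(b) Let $u_{R,k}$ be the value in Lemma 3.2 with $N=S_R$, $\alpha=1/k$, $p=w\wedge k$ and $z=0$. It increases with $k$ to a limit $u_R$. We claim that $u_R\in B_w$ for some $R$.

Suppose not. Then, given $R_n$, there are $x_n\in S$ and $f_n\in F$ with

$$E^{f_n}_{x_n}\int_0^{\sigma_{S_{R_n}}}w_t\,dt>nw(x_n).$$

By monotone convergence, we can choose $R_{n+1}\ge R_n+1$ so that this inequality persists when the integral is stopped on leaving $S_{R_{n+1}}\setminus S_{R_n}$. A policy $f\in F$ that agrees with $f_n$ on this set, for every $n$, contradicts (a).

Fix $R$ with $u:=u_R\in B_w$. By Lemma 3.1(b), $Lu\le-w$ outside $S_R$. On $S_R$ we have $u=0$, so that $Lu\le\|u\|_w(\kappa R+MR^2)$ there. Thus $W:=w+(\kappa+1)u$ satisfies $LW\le-w$ outside $S_R$ and $LW\le C$ on $S_R$. □

Let $\gamma:=\kappa+1$, and define

$$H_N(x):=\sup_\pi E^\pi_xe^{-\gamma\sigma_N},\qquad G_N(x):=\inf_\pi E^\pi_xe^{-\gamma\tau_N}.$$

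Lemma 3.2 applies to $H_N$ and to $-G_N$. The function $H_N$ increases with $N$ and is countably subadditive in $N$, while $G_N$ decreases with $N$. By Lemma 3.1(b) and the uniqueness in Lemma 3.2,

$$N_k\downarrow N\quad\Longrightarrow\quad H_{N_k}\downarrow H_N.\tag{3.1}$$

LEMMA 3.4 (A dichotomy). *Suppose that Assumption C holds. For each $R$ there is $\delta\in(0,1)$ such that every Borel set $N$ satisfies*

$$G_N\ge\delta\ \text{ on }S_R\qquad\text{or}\qquad H_N\ge\delta\ \text{ on }S_R.$$

PROOF. Call $N$ a *trap* if $\inf_{S_R}G_N=0$ for some $R$.

*Step 1. There are no two disjoint traps.* Suppose that $N$ and $N'$ are disjoint traps, and take $R$ large enough for both. Let $f$ be optimal for $G_N$ on $N$ and optimal for $G_{N'}$ elsewhere. For every $T$,

$$P^f_T(x,N)\ge1-e^{\gamma T}G_N(x),\qquad P^f_T(y,N)\le e^{\gamma T}G_{N'}(y).$$

Optimizing over $x,y\in S_R$ contradicts Assumption C.

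*Step 2. For each $x_0\in S$ and $R$ there is $\delta>0$ such that $H_N(x_0)<\delta$ implies $G_N\ge\delta$ on $S_R$.* Otherwise there are sets $N_n$ with $H_{N_n}(x_0)<2^{-n}$ and $\inf_{S_R}G_{N_n}<2^{-n}$. Put $D_k:=\bigcup_{n\ge k}N_n$ and $D_\infty:=\bigcap_kD_k$. Then

$$\inf_{S_R}G_{D_k}=0\quad\forall k,\qquad H_{D_\infty}(x_0)=0.$$

Let $Z:=\{H_{D_\infty}=0\}$. This set contains $x_0$ and is disjoint from $D_\infty$. The equation for $H_{D_\infty}$ shows that $q(S\setminus Z|x,a)=0$ for all $x\in Z$ and $a\in A(x)$. Hence no policy leaves $Z$, and $Z$ is a trap.

By Step 1, $S\setminus Z$ is not a trap. So there is $\eta>0$ with $E^\pi_xe^{-\gamma\sigma_Z}\ge\eta$ for all $\pi$ and $x\in S_R$. By (2.1), we also have $E^\pi_x[e^{-\gamma\sigma_Z}w(X_{\sigma_Z});\sigma_Z<\infty]\le R$. With $R':=2R/\eta$, it follows that

$$E^\pi_x\bigl[e^{-\gamma\sigma_Z};\ X_{\sigma_Z}\in S_{R'}\bigr]\ge\eta/2\qquad\forall x\in S_R.$$

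Let $f_k\in F$ be optimal for $G_{D_k}$. The strong Markov property under $f_k$ gives

$$G_{D_k}(x)\ge\frac\eta2\inf_{Z\cap S_{R'}}G_{D_k}\qquad\forall x\in S_R.$$

Hence the infimum on the right is zero for every $k$.

A path starting at $y\in Z$ never meets $D_\infty$, and it visits finitely many states in each bounded time interval. Therefore $\sigma_{D_j}\to\infty$ almost surely, and

$$G_{D_k\setminus D_j}(y)\le G_{D_k}(y)+E^{f_k}_ye^{-\gamma\sigma_{D_j}}\longrightarrow G_{D_k}(y)\qquad\text{as }j\to\infty.$$

We can thus choose $k_1<k_2<\cdots$ such that the disjoint sets $E_i:=D_{k_i}\setminus D_{k_{i+1}}$ satisfy $\inf_{S_{R'}}G_{E_i}<1/i$. The unions of the $E_i$ over even and over odd $i$ are disjoint traps. This contradicts Step 1.

*Step 3.* Suppose that the lemma fails for some $R$. Then there are sets $N_n$ and points $y_n\in S_R$ with

$$\inf_{S_R}G_{N_n}<n^{-2},\qquad H_{N_n}(y_n)<n^{-2}.$$

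Put $B_n:=\{H_{N_n}<1/n\}$. This set is disjoint from $N_n$, so $LH_{N_n}\le\gamma H_{N_n}$ on it. Applying (2.1) up to $\tau_{B_n}$ gives $H_{N_n}(y_n)\ge n^{-1}G_{B_n}(y_n)$. Hence $G_{B_n}(y_n)\le1/n$.

Fix any $x_0$. By Step 2, $H_{B_n}(x_0)$ is bounded away from zero for large $n$. By (3.1), the set $\limsup_nB_n$ is then nonempty. If $y$ belongs to it, $H_{N_n}(y)\to0$ along a subsequence, while $\inf_{S_R}G_{N_n}\to0$. This contradicts Step 2 with $y$ in place of $x_0$. □

Suppose from now on that Assumption D holds. Our conclusions are unchanged when $r$ is multiplied by a positive constant, or $w$ is replaced by an equivalent weight such as that of Lemma 3.3(b). After these changes and a renaming of constants, we may assume that some $f_0\in F$ is $w$-stable and that $r+Lw\le b-2cw$.

We shall need small perturbations of the reward. For a function $p$ on $S$ with $\|p\|_w\le c$, put $r^p:=r+p$. After enlarging $M$, we have

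$$r^p+Lw\le b-cw,\qquad|r^p|\le Mw.\tag{3.2}$$

A superscript $p$ marks quantities defined with the reward $r^p$. *The constants below do not depend on $p$ or $\alpha$.*

LEMMA 3.5. *For $0<\alpha\le1$, the function $V:=V^p_\alpha$ is Borel and satisfies*

$$-C(w+1/\alpha)\le V\le w+b/\alpha,\qquad\alpha V=\max_a\{r^p+LV\}.\tag{3.3}$$

*If $U^\pi_\alpha w(x)=\infty$, then $J^p_\alpha(x,\pi)=-\infty$. Otherwise,*

$$V(x)-J^p_\alpha(x,\pi)=U^\pi_\alpha(\alpha V-r^p-LV)(x).\tag{3.4}$$

*Every maximizing selector $f_\alpha$ in (3.3) is $\alpha$-discount optimal and satisfies $\alpha U^{f_\alpha}_\alpha w\le Cw$.*

PROOF. Iterate the monotone operator

$$u\mapsto\max_a\frac{r^p+Mw\int u\,dP}{\alpha+Mw}$$

on $B_w$, starting from $w+b/\alpha$. By (3.2) the iterates decrease, so each satisfies $\alpha u\ge r^p+Lu$ on $K$. By (2.2), each is at least $J^p_\alpha(\cdot,f_0)\ge-C(w+1/\alpha)$. By Lemma 3.1(b), their limit $V$ satisfies (3.3).

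By (3.2) and (2.1),

$$E^\pi_x\int_0^Te^{-\alpha t}r^p_t\,dt\le w(x)+b/\alpha-cE^\pi_x\int_0^Te^{-\alpha t}w_t\,dt.$$

This settles the case $U^\pi_\alpha w(x)=\infty$. In the other case, (3.4) follows from (2.2).

Finally, the function $y:=w+b/\alpha-V\ge0$ satisfies $L_{f_\alpha}y-\alpha y\le-cw$. Hence $cU^{f_\alpha}_\alpha w\le y$. By (3.4), $f_\alpha$ is optimal and $V=V^p_\alpha$. □

LEMMA 3.6. *Let $|g|\le C_0$ and $-C_0w\le u\le w+C_0$, where $u$ is Borel. Suppose that, for almost every $(\omega,t)$, the policy $\pi$ uses only actions with $r^p+Lu\ge g$. Then*

$$E^\pi_xw_t\le C(e^{-t/C}w(x)+1),$$

*where $C$ depends only on $C_0$ and the model.*

PROOF. Put $\eta:=c/M$ and $W:=(1+\eta)w-u+C_0$, so that $\eta w\le W\le Cw$. For the actions in question, (3.2) gives

$$LW\le(1+\eta)(r^p+Lw)-\eta r^p-g\le C-\eta cw.$$

Now apply (2.1) and Gronwall's inequality. □

**4. The main results and proof.** Given a solution $(g,h)$ of the AOE

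$$g=\max_{a\in A(x)}\{r(x,a)+Lh(x,a)\}\qquad\forall x\in S,\tag{4.1}$$

we put

$$d:=g-r-Lh\ge0,\qquad A_0(x):=\{a\in A(x):d(x,a)=0\}.$$

Actions in $A_0(x)$ are called *conserving*. A policy is *conserving from $x$* if $E^\pi_x\int_0^\infty d_t\,dt=0$. By (2.2), if $h\in B_w$ and $U^\pi_\alpha w(x)<\infty$, then

$$J_\alpha(x,\pi)=g/\alpha+h(x)-U^\pi_\alpha(d+\alpha h)(x).\tag{4.2}$$

THEOREM 4.1. *Suppose that Assumptions A–D hold. There are a constant $g$ and a function $h\in B_w$ with the following properties.*

(a) *The pair $(g,h)$ solves (4.1).*

(b) *$\sup_{0<\alpha\le1}\|V_\alpha-g/\alpha\|_w<\infty$.*

(c) *Every conserving $f\in F$ is $w$-exponentially ergodic and average optimal, with $\bar J(\cdot,f)=g$.*

PROOF. We prove the theorem for every reward $r^p$ in (3.2), omitting the superscript.

*Step 1. For small $\alpha$ there is a number $m=m_\alpha$ such that*

$$|\alpha m|\le C,\qquad-Cw\le V_\alpha-m\le w+C.\tag{4.3}$$

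Write $V=V_\alpha$. Choose $C_0$ with $|V|\le C_0(w+1/\alpha)$, and put $C_1:=C_0+1$. Fix $R$ so large that $S_R\ne\varnothing$, $cR\ge b+C_1$, and Lemma 3.3(a) applies to $f_0$. Take $\delta$ from Lemma 3.4, and let $\alpha\le1/(C_0R+1)$.

Let $m$ be the least integer $m\ge\inf_{S_R}V$ such that $G_{\{V>m\}}\ge\delta$ on $S_R$. Every integer $m\ge\sup_{S_R}V$ has this property, so $|\alpha m|\le C_1$. If $m-1<\inf_{S_R}V$, then $S_R\subset\{V>m-1\}$. Otherwise the minimality of $m$ and Lemma 3.4 apply. In both cases,

$$G_{\{V>m\}}\ge\delta\quad\text{and}\quad H_{\{V>m-1\}}\ge\delta\qquad\text{on }S_R.\tag{4.4}$$

For the upper bound, put $v:=V-m$, $y:=v-w$ and $N:=\{y>0\}$. By (3.3), $Y:=\sup y$ is finite. We may assume that $Y>0$. By (3.2) and (3.3),

$$L_{f_\alpha}y\ge\alpha y+cw-b-C_1.$$

In particular, $L_{f_\alpha}y\ge\alpha y$ on $N\setminus S_R$. Applying (2.1) up to $\tau_{N\setminus S_R}$ gives $y\le\max\{0,\sup_{S_R}y\}$. Hence $Y=\sup_{S_R}y$.

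The function $z:=Y-y$ is nonnegative. It satisfies $L_{f_\alpha}z\le b+C_1$ on $N$, and $z\ge Y$ off $N$. Applying (2.1) with discount rate $\gamma\ge1$ up to $\tau_N$ gives

$$YG_N\le z+b+C_1.$$

Since $N\subset\{V>m\}$ and $\inf_{S_R}z=0$, (4.4) yields $Y\le(b+C_1)/\delta$.

For the lower bound, put $Y':=\max\{1,-\inf_{S_R}v\}$. We have $\alpha v\ge r-\alpha m+L_{f_0}v$. Applying (2.1) under $f_0$ up to $\sigma_{S_R}$, and using Lemma 3.3(a), we get $v\ge-C_2w-Y'$ for a constant $C_2$.

The nonnegative function $z':=v+C_2w+Y'$ satisfies, for all actions,

$$Lz'\le\alpha V-r+C_2\kappa w\le C_3w.$$

Also, $z'\ge Y'-1$ on $\{V>m-1\}$. Since $U^\pi_\gamma w\le w$ for every $\pi$, (2.1) gives

$$(Y'-1)H_{\{V>m-1\}}\le z'+C_3w.$$

If $Y'>1$, then $\inf_{S_R}z'\le C_2R$. So (4.4) yields $Y'-1\le(C_2+C_3)R/\delta$. This proves (4.3).

*Step 2.* Choose $\alpha_n\downarrow0$ such that $\alpha_nm_{\alpha_n}$ converges to some $g$. Let $\underline v$ and $\bar v$ be the lower and upper limits of $V_{\alpha_n}-m_{\alpha_n}$. By (3.3), (4.3) and Lemma 3.1(c),

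$$\max_a\{r+L\underline v\}\le g\le\max_a\{r+L\bar v\}.$$

Let $f$ attain the second maximum. Then $L_f(\underline v-\bar v)\le0$, so

$$\underline v-\bar v\ge P^f_t(\underline v-\bar v)\ge-CP^f_tw.$$

Letting $t\to\infty$ and using Lemma 3.6, we get $\underline v\ge\bar v-C$.

The operator $u\mapsto\max_a\{(r-g)/(Mw)+\int u\,dP\}$ is monotone and commutes with the addition of constants. Its iterates from $\underline v$ therefore decrease and stay above $\bar v-C$. By Lemma 3.1(b), their limit $h$ solves (4.1). This proves (a), with

$$|g|\le C,\qquad-Cw\le h\le w+C.\tag{4.5}$$

*Step 3.* By Lemmas 3.6 and 3.3(a), every conserving $f$ is $w$-exponentially ergodic. Use (4.2) with such an $f$ for a lower bound on $V_\alpha$, and with $f_\alpha$ for an upper bound. Lemmas 3.5 and 3.6 then give (b).

For conserving $f$ we have $E^f_x\int_0^Tr_t\,dt=gT+h(x)-P^f_Th(x)$, so $\bar J(x,f)=g$. Suppose that $\bar J(x,\pi)>g'>g$ for some $\pi$. Then $E^\pi_x\int_0^Tr_t\,dt\ge g'T-C$ for all $T$. Integration by parts gives $J_\alpha(x,\pi)\ge g'/\alpha-C$, contradicting (b). This proves (c). □

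The uniformity of (4.5) in $p$ has the following consequence.

LEMMA 4.1. *Suppose that Assumptions A–D hold. If $\|p_k\|_w\le c$ and $p_k\downarrow0$ pointwise, then $g^{p_k}\downarrow g$.*

PROOF. The gains $g^{p_k}$ decrease to some $g'\ge g$. By (4.5) and Lemma 3.1(c), the function $\bar h:=\limsup_kh^{p_k}$ satisfies $\max_a\{r+L\bar h\}\ge g'$. A maximizing selector is $w$-stable by Lemma 3.6. By (2.1), its average reward is at least $g'$. Hence $g'\le g$. □

THEOREM 4.2. *Suppose that Assumptions A–D hold. The additive constant in $h$ can be chosen so that the following statements hold.*

(a) *$V_\alpha-g/\alpha\to h$ pointwise as $\alpha\downarrow0$.*

(b) *The model with action sets $A_0(x)$ and reward $-h$ satisfies Assumptions A–D, and its optimal average reward is zero. If $h_1\in B_w$ solves its AOE*

$$0=\max_{a\in A_0(x)}\{-h+Lh_1\}\tag{4.6}$$

*and $f_1$ attains this maximum, then $J_\alpha(\cdot,f_1)-g/\alpha\to h$.*

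(c) *If $\pi$ is not conserving from $x$, then $\liminf_{\alpha\downarrow0}[V_\alpha(x)-J_\alpha(x,\pi)]>0$.*

PROOF. (b) The sets $A_0(x)$ are nonempty and compact, and their graph is Borel. The restricted model inherits Assumptions A–C and satisfies D(1) by Lemma 3.6. So Theorem 4.1 applies to it. Adding its optimal gain to $h$, we obtain (4.6).

By (4.6), (2.2) and Lemma 3.6, every conserving $f\in F$ satisfies

$$U^f_\alpha(-h)\le h_1-\alpha U^f_\alpha h_1\le Cw\qquad\forall\alpha\in(0,1].\tag{4.7}$$

For $f=f_1$ the first inequality is an equality, so $|U^{f_1}_\alpha h|\le Cw$. Now (4.2) proves (b).

(a) Fix $x$. By (b), only an upper bound is needed. Put $\nu_\alpha(\psi):=\alpha U^{f_\alpha}_\alpha\psi(x)$. By Lemma 3.5 and (4.2),

$$\nu_\alpha(w)\le Cw(x),\qquad V_\alpha(x)-g/\alpha-h(x)=-\nu_\alpha(d)/\alpha+\nu_\alpha(-h).$$

By Theorem 4.1(b), $\nu_\alpha(d)=O(\alpha)$. Since $d\ge0$, it suffices to prove that

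$$\limsup_{\alpha\downarrow0}\nu_\alpha(-h)\le0.\tag{4.8}$$

We do this by penalizing the nonconserving actions. Fix $\beta\in(0,1]$ with $\beta\|h\|_w\le c$. For integers $k\ge1/\beta$, put

$$p_k:=(\beta-1/k)h,\qquad u_k:=k\bigl(V^{p_k}_\beta-g/\beta-h\bigr).$$

By (4.2) and Lemma 3.5,

$$u_k(y)=\sup_{\pi:\,U^\pi_\beta w(y)<\infty}U^\pi_\beta(-h-kd)(y),\qquad\beta u_k=\max_a\{-h-kd+Lu_k\}.\tag{4.9}$$

Thus $u_k$ decreases in $k$, and $u_k\ge U^{f_1}_\beta(-h)$. Let $u\in B_w$ be the limit.

At each state $y$, the maximizers $a_k$ in (4.9) keep $kd(y,a_k)$ bounded. Their limit points are therefore conserving. By Lemma 3.1(b),

$$\beta u\le\max_{a\in A_0(y)}\{-h+Lu\}.$$

Applying (2.2) with a maximizing selector, and then (4.7), we get $u\le Cw$ with $C$ *independent of $\beta$*.

Next, (4.9) gives $-h\le kd+\beta u_k-Lu_k$ on $K$. Hence, by (2.2),

$$\nu_\alpha(-h)\le k\nu_\alpha(d)+(\beta-\alpha)\nu_\alpha(u_k)+\alpha u_k(x).$$

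Letting $\alpha\downarrow0$, we obtain

$$\limsup_{\alpha\downarrow0}\nu_\alpha(-h)\le C\beta w(x)+\beta\limsup_{\alpha\downarrow0}\nu_\alpha(u_k-u).\tag{4.10}$$

Choose $\varepsilon>0$ such that $z_k:=\varepsilon(u_k-u)$ satisfies $\|z_k\|_w\le c$ for all $k\ge1/\beta$. Using $f_\alpha$ in the model with reward $r+z_k$ gives

$$\alpha V_\alpha(x)+\nu_\alpha(z_k)\le\alpha V^{z_k}_\alpha(x).$$

Thus $\limsup_\alpha\nu_\alpha(z_k)\le g^{z_k}-g$, which tends to zero as $k\to\infty$ by Lemma 4.1. Letting first $k\to\infty$ and then $\beta\downarrow0$ in (4.10) proves (4.8).

(c) Values of $\alpha$ with $J_\alpha(x,\pi)=-\infty$ need no argument. For the others we use (3.4). Its integrand is nonnegative, and it converges pointwise to $d$ by (a), Theorem 4.1(b) and Lemma 3.1(b). By Fatou's lemma, the lower limit in (c) is at least $E^\pi_x\int_0^\infty d_t\,dt>0$. □

We can now prove the main result.

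THEOREM 4.3. *Suppose that Assumptions A–D hold. There is a deterministic stationary policy $f^*$ that is Blackwell optimal in $\Pi$. It is average optimal and $w$-exponentially ergodic. Moreover, there are $h_n\in B_w$, with $h_0=h$, such that*

$$J_\alpha(\cdot,f^*)=\frac g\alpha+\sum_{n\ge0}\alpha^nh_n$$

*for all small $\alpha$, with convergence in $B_w$.*

PROOF. Let model $0$ be the given model. Given model $n$, let $J^n_\alpha$ and $V^n_\alpha$ be its discounted criterion and value. Let $h_n$ be its limit function from Theorem 4.2(a), and let $A_n(x)$ be its conserving sets. Define model $n+1$ by the action sets $A_n(x)$ and the reward $-h_n$. By Theorem 4.2(b), every model satisfies Assumptions A–D, and the optimal gain of model $n$ is zero for $n\ge1$.

The sets $A_n(x)$ are compact, nonempty and decreasing, with Borel graphs. So there is $f^*\in F$ with $f^*(x)\in\bigcap_nA_n(x)$ for all $x$. By Theorem 4.1(c), $f^*$ is average optimal and $w$-exponentially ergodic. By Theorem 4.2(a) and (b),

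$$V^n_\alpha-J^n_\alpha(\cdot,f^*)\to0\qquad\forall n\ge0.\tag{4.11}$$

Fix $x$ and $\pi$. Say that $\pi$ *belongs to model $n$* if, under $P^\pi_x$, it uses only actions of that model for almost every $(\omega,t)$. It is then a policy of model $n$ after a modification on a null set, which does not change its law. For $n\ge1$, Lemma 3.6 and repeated use of (4.2) give, for every such $\pi$,

$$J_\alpha(x,\pi)=\frac g\alpha+\sum_{k<n}\alpha^kh_k(x)+\alpha^nJ^n_\alpha(x,\pi).\tag{4.12}$$

Suppose first that there is a largest $n$ such that $\pi$ belongs to model $n$. Then $\pi$ is not conserving from $x$ in that model. By (4.11) and Theorem 4.2(c),

$$J_\alpha(x,f^*)-J_\alpha(x,\pi)=\alpha^n\bigl[J^n_\alpha(x,f^*)-J^n_\alpha(x,\pi)\bigr]>0$$

for all small $\alpha$.

Suppose next that $\pi$ belongs to every model, as $f^*$ does. We have $L_{f^*}h_{n+1}=h_n$ for all $n\ge0$. By (2.1), this implies $\mu^{f^*}(h_n)=0$ for all $n$, and then

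$$h_{n+1}=-\int_0^\infty P^{f^*}_th_n\,dt.$$

Hence $\|h_n\|_w\le C_*^n\|h_0\|_w$ for some constant $C_*$. By Lemma 3.6, the last term of (4.12) is at most $C\alpha^{n-1}\|h_{n-1}\|_ww(x)$ in absolute value. It tends to zero as $n\to\infty$ when $\alpha<\min\{1,1/C_*\}$. For these $\alpha$, both $J_\alpha(x,\pi)$ and $J_\alpha(x,f^*)$ equal the stated series. □

COROLLARY 4.1. *Suppose that Assumptions A and B hold and that each $f\in F$ is $w$-exponentially ergodic, with constants depending on $f$. Then all conclusions of Theorems 4.1–4.3 hold.*

REMARK 4.1. In the setting of Corollary 4.1, Lemma 3.3(b) gives a common drift function equivalent to $w$, and Theorem 4.1(b) bounds the relative discounted values. Thus the two main hypotheses of [11] become conclusions.

**5. Examples.** The first example shows that Corollary 4.1 is not covered by uniform ergodicity. The other two have unstable policies.

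EXAMPLE 5.1 (Every policy is ergodic, but not uniformly). Let $\mathbb T=\mathbb R/\mathbb Z$, let $\zeta$ be irrational, and take $S=\mathbb T\times\{0,1,2\}$, $A(\cdot)\equiv\{0,1\}$ and $w\equiv1$. All jumps occur at rate one. Under action $a$:

- from $(x,1)$ or $(x,2)$, the process jumps to $(x+a\zeta,0)$;
- from $(x,0)$, it jumps to a uniformly distributed point of the layer $\mathbb T\times\{1+a\}$.

Fix $f\in F$ and put $B:=\{x:f(x,0)=0\}$. Let $p_1$ be the Lebesgue measure of $\{x:x+f(x,1)\zeta\notin B\}$, and let $p_2$ be that of $\{x:x+f(x,2)\zeta\in B\}$.

If $p_1=p_2=0$, then for almost every $x$ exactly one of $x$ and $x+\zeta$ lies in $B$. Then $B$ has measure $1/2$ and is invariant under rotation by $2\zeta$, which is impossible. So $p_1>0$, say. From any state, for some $k\le4$, the law after $k$ jumps dominates $p_1$ times the uniform law on layer $2$. Thus $P^f_1$ satisfies Doeblin's condition, and $f$ is $w$-exponentially ergodic. By Corollary 4.1, a Blackwell optimal policy exists for every bounded Borel reward.

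Now let $\varepsilon>0$, and choose an integer $n$ with $n\zeta$ within $\varepsilon$ of $1/2$ modulo one. Put $B:=\{x:nx\in[0,1/2)\bmod1\}$. Outside a set of measure at most $2\varepsilon$, exactly one of $x$ and $x+\zeta$ lies in $B$. Let $f(x,0)=0$ exactly on $B$. Let $f$ steer layer $1$ into $B$, and layer $2$ into its complement, whenever possible.

Put $D:=(\mathbb T\times\{1\})\cup(B\times\{0\})$. The process can cross between $D$ and its complement only after drawing an exceptional point. So, for nonexceptional $x$,

$$P^f_T((x,1),D)-P^f_T((x,2),D)\ge1-4\varepsilon T.$$

Hence no mixing bound holds uniformly over $F$. The obstruction used here is the classical fact that an irrational rotation has no measurable proper two-coloring; see [17].

EXAMPLE 5.2 (Systems with destabilizing actions). (a) Let $S=\mathbb R^n$. At rate one the state jumps to $\Phi(x,a)+\xi$, where $\xi$ is standard Gaussian. Suppose that the sets $A(x)$ are compact, that $\Phi$ and $r$ are Borel and continuous in $a$, and that

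$$|\Phi(x,a)|\le C(1+|x|),\qquad-C(1+|x|^2)\le r(x,a)\le C-|x|^2/C.$$

Suppose also that a single feedback $f_0$ satisfies $|\Phi(x,f_0(x))|\le\varrho|x|+C$ with $\varrho<1$.

Take $w=w'=1+|x|^2$. Then $Lw=|\Phi|^2+n-|x|^2$, which gives Assumptions A and B and, by Remark 2.1(b), D(2). The Gaussian density of the first jump gives Assumption C. So Theorem 4.3 applies, with no convexity and no continuity in $x$.

(b) Consider the birth–death system of [11, Example 5.2], which has unbounded rates, birth parameter $\lambda$ and death parameter $a\in[\mu_1,\mu_2]$. Suppose that $r$ is continuous in $a$ and $-C(1+x)\le r(x,a)\le C-x/C$. With $w=1+x$, Remark 2.1(b) and (c) show that Theorem 4.3 applies as soon as $\mu_2>\lambda$. The conditions $\mathrm E_1$ (that is, $\mu_1>\lambda$) and $\mathrm E_2$ imposed there are not needed.

EXAMPLE 5.3 (Multiclass queueing networks). There are $n$ classes, $S=\mathbb Z_+^n$ and $|x|:=x_1+\cdots+x_n$. Class $i$ has outside arrival rate $\lambda_i>0$ and service rate $\mu_i>0$. After service, a class $i$ job joins class $j$ with probability $p_{ij}$, or leaves with probability $p_{i0}$. The matrix $Q=(p_{ij})_{i,j\ge1}$ has spectral radius less than one.

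The feasible effort vectors form a compact set $A\subset[0,1]^n$ that is closed under replacing coordinates by zero. We put $A(x):=\{a\in A:a_i=0\text{ if }x_i=0\}$. With $e_i$ the unit vectors and $e_0:=0$,

$$Lu(x,a)=\sum_i\lambda_i[u(x+e_i)-u(x)]+\sum_i\mu_ia_i\sum_{j=0}^np_{ij}[u(x-e_i+e_j)-u(x)].$$

The reward is $r(x)=-\sum_ic_ix_i$ with all $c_i>0$. The network is *subcritical* if some $\bar a$ in the convex hull of $A$ satisfies $\mu_i\bar a_i>((I-Q^\top)^{-1}\lambda)_i$ for all $i$.

Idling is allowed, so many policies are unstable. Moreover, the cost is linear while the relative values are quadratic, so Theorem 4.3 does not apply directly.

PROPOSITION 5.1. *In every subcritical network as above, $V_\alpha-g/\alpha$ converges pointwise to a function $h$, and $(g,h)$ solves the AOE. Every conserving stationary policy is $W$-exponentially ergodic for a weight $W$ of exponential growth. There is a deterministic stationary policy that is Blackwell optimal in $\Pi$.*

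PROOF. Under every policy, $|X_t|$ is at most $|x|$ plus a Poisson process. Hence the discounted optimality equation holds, and (3.4) and (4.2) are valid for all policies when $h$ has polynomial growth. Put

$$u_\alpha:=V_\alpha(0)-V_\alpha,\qquad g_\alpha:=\alpha V_\alpha(0),\qquad\psi_\alpha:=(1+u_\alpha)^{1/2}.$$

Below, $\varepsilon>0$ denotes small constants independent of $\alpha\in(0,1]$.

*Step 1. Basic bounds.* Value iteration for the uniformized chain shows that $u_\alpha$ is nondecreasing in each coordinate. Indeed, at $x$ one can use the action that is optimal at $x+e_i$, removing the effort on class $i$ if $x_i=0$. In particular, $u_\alpha\ge0$.

Let $\Delta(a):=\lambda-(I-Q^\top)(\mu_ia_i)_i$ be the mean velocity. The convex hull of $A$ is closed under decreasing coordinates toward zero. By subcriticality, it contains a point with $\Delta=-\varepsilon(1,\dots,1)$. Removing effort from empty classes does not increase $x\cdot\Delta(a)$. So the back-pressure policy $f_0$ of [22], which minimizes $x\cdot\Delta(a)$ over $A(x)$, satisfies

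$$x\cdot\Delta(f_0(x))\le-\varepsilon|x|,\qquad L_{f_0}\Bigl(\sum_ix_i^2\Bigr)\le C-2\varepsilon|x|.$$

This policy serves some job at every $x\ne0$, so it leads from every state to $0$. Foster's criterion gives $E^{f_0}_x\int_0^{\sigma_{\{0\}}}|X_t|\,dt\le C(1+|x|^2)$. Consequently,

$$-C\le g_\alpha\le0,\qquad1\le\psi_\alpha\le C(1+|x|).$$

For an $\alpha$-optimal $f_\alpha$ we have $L_{f_\alpha}u_\alpha=\alpha u_\alpha-g_\alpha+r$. By concavity of the square root, there is $R$ such that

$$L_{f_\alpha}\psi_\alpha\le\alpha\psi_\alpha/2-\varepsilon\qquad\text{for }|x|>R.\tag{5.1}$$

*Step 2. Increments.* Let $\sigma$ be the entrance time into $\{|x|\le R\}$. By (5.1), $E^{f_\alpha}_x\int_0^\sigma e^{-\alpha t}dt\le C(1+|x|)$. Starting from $x+e_i$, set one class $i$ job aside and follow $f_\alpha$ for the others until $\sigma$. This gives

$$0\le u_\alpha(x+e_i)-u_\alpha(x)\le C(1+|x|).$$

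Since $u_\alpha\ge0$, we also have $u_\alpha(x)\ge\int_0^Te^{-\alpha t}(g_\alpha-E^{f_\alpha}_xr_t)\,dt$ for every $T$. Take $T=|x|/(2\sum_i\mu_i)$, so that $E^{f_\alpha}_x|X_t|\ge|x|/2$ for $t\le T$. It follows that

$$\psi_\alpha(x)\ge\varepsilon(1+|x|)\qquad\text{for }|x|\le1/\alpha.$$

Thus $\psi_\alpha$ changes by at most $C$ in any jump from such a state.

*Step 3. Exponential moments.* Choose $\varepsilon_0\in(0,1/2)$ so small that the right side of (5.1) is at most $-\varepsilon/2$ for $R<|x|\le\varepsilon_0/\alpha$. As in [14], a second-order expansion shows that, for a small $\eta>0$, the function $W_\alpha:=e^{\eta\psi_\alpha}$ satisfies

$$L_{f_\alpha}W_\alpha\le C-\varepsilon W_\alpha\qquad\text{for }|x|\le\varepsilon_0/\alpha.\tag{5.2}$$

Fix $x$, let $\alpha$ be small, and let $\tau$ be the exit time from this region. The Dynkin formula gives

$$\alpha E^{f_\alpha}_x\int_0^\tau e^{-\alpha t}e^{\varepsilon|X_t|}\,dt\le C_x,\qquad E^{f_\alpha}_xe^{-\alpha\tau}\le C_x\alpha^{-1}e^{-\varepsilon/\alpha}.$$

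Let $\nu_\alpha$ be as in the proof of Theorem 4.2. The time after $\tau$ contributes at most $C\alpha^{-3}E^{f_\alpha}_xe^{-\alpha\tau}$ to $\nu_\alpha(|\cdot|^3)$. Hence

$$\limsup_{\alpha\downarrow0}\nu_\alpha(|\cdot|^3)<\infty.\tag{5.3}$$

*Step 4. The limit.* Every sequence $\alpha\downarrow0$ has a subsequence along which $g_\alpha\to g$, $u_\alpha\to u$ and $f_\alpha\to f$ pointwise. Then $(g,-u)$ solves the AOE, and $f$ is conserving.

The bounds of Steps 1 and 2 hold for $u$ on all of $S$, and $Lu=r-g$ for every conserving action. Repeating the derivation of (5.2), we find that $W:=\exp(\eta\sqrt{1+u})$ satisfies $LW\le C-\varepsilon W$ for all conserving actions. Its level sets are finite, and outside arrivals lead any two states to a common state. So the conserving model with reward $u$ satisfies Assumptions A–D with weight $W$.

As in Theorem 4.2(b), choose $h=-u+\text{constant}$ so that the reward $-h$ has optimal gain zero in that model. The same proof gives

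$$\liminf_{\alpha\downarrow0}(V_\alpha-g/\alpha)\ge h,\tag{5.4}$$

where the lower limit is over all $\alpha$.

For each state $y$, the Dynkin formula gives $\nu_\alpha(L1_{\{y\}})=O(\alpha)$. Together with (5.3), this shows that every limit point of the state marginals of $\nu_\alpha$, along the subsequence, is invariant for $f$. It therefore equals $\mu^f$. By (4.2) and (5.3), along the subsequence,

$$V_\alpha(x)-g/\alpha-h(x)\le\nu_\alpha(-h)\longrightarrow\mu^f(-h)\le0.$$

Thus $V_\alpha-g/\alpha\to h$ along the subsequence. Comparing two such subsequences by means of (5.4) shows that they give the same $g$, and then the same $h$. So the whole family converges.

Theorem 4.2(c) follows by the same Fatou argument as before. The proof of Theorem 4.3 now applies, with the weight $W$ in models $1,2,\dots$. □

**6. Concluding remarks.** We have shown that the AOE, the vanishing discount limit and Blackwell optimality on Polish spaces follow from conditions that can be checked one stationary policy at a time. A single stable policy suffices when the reward penalizes instability.

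Hypotheses of the two kinds we use cannot simply be dropped. Without an irreducibility condition, an average optimal policy may fail to exist even with finitely many states and compact action sets [4]. If exponential ergodicity in Corollary 4.1 is weakened to positive recurrence, an optimal stationary policy may fail to exist even with denumerably many states and bounded rewards [10].

We have not treated multichain models, which [7] covers on denumerable spaces under uniform conditions, or the stochastic games also proposed in [11]. In Proposition 5.1, the positivity of every $\lambda_i$ is needed only to verify Assumption C for conserving policies. We do not know whether it can be omitted.
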